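\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}
{\Large \bf Overlapping minors, ghost random matrices\\ and Euclidean Jordan algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.7cm}

{\small {\bf Abstract.} It is shown that the Gaussian $\beta$-corners process extends to a joint law of the spectra of all principal submatrices, with the diagonal independent of the off-diagonal part, if and only if $\beta=1,2$ or $4$. No algebra of matrix entries and no invariance are assumed. In this sense the shadows of Edelman's ghost matrices cannot be sampled simultaneously for any other $\beta$. For non-integer $\beta$ an explicit size at which the extension fails is given. The corresponding problem for $\beta$-Wishart ensembles is solved in every rank, and the admissible parameters are those of the simple Euclidean Jordan algebras.}

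\section{Introduction}

Let $\chi_k(z)=\prod_{i=1}^k(z-\lambda_i)$ be the characteristic polynomial of the $k\times k$ corner of a real, complex or quaternionic Gaussian Hermitian matrix, and let $\beta=1,2,4$ respectively. Then
\begin{equation}\label{border}
\chi_{k+1}(z)=\chi_k(z)\Big(z-a_{k+1}-\sum_{i=1}^k\frac{\xi_i}{z-\lambda_i}\Big),
\end{equation}
where $a_{k+1}$ is the new diagonal entry and the $\xi_i$ are fresh independent variables with law $\chi^2_\beta/\beta$. This recursion makes sense for all $\beta>0$ and defines the {\it Gaussian $\beta$-corners process} \cite{FR,GS,NV}. Our aim is to find out when it extends from one nested sequence of corners to all principal submatrices at once.

The question is a precise form of the existence problem for Edelman's {\it ghost matrices} \cite{E}. He proposed to compute with matrices over a hypothetical algebra of dimension $\beta$. The entries need not exist, but real quantities such as eigenvalues, called {\it shadows}, should be ordinary random variables. Along a single sequence of corners this programme is successful. Dubbs, Edelman, Koev and Venkataramana \cite{DEKV} proved its predictions for Wishart ensembles with arbitrary covariance, and Borodin and Gorin \cite{BG} found the Gaussian free field in the $\beta$-Jacobi corners process. For actual matrices one can go further and study overlapping submatrices, as was done by Borodin \cite{B} and by Dumitriu and Paquette \cite{DP}. We know of no construction of such joint laws for general $\beta$, and of no earlier proof that they cannot exist. The tridiagonal models \cite{DE} do not provide them.

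We prove that they exist in all sizes only for $\beta=1,2,4$. From linear algebra we retain only the expansion of a characteristic polynomial in principal minors. The joint law of these minors is left free, apart from what (\ref{border}) prescribes along nested sequences. Thus the classification of division algebras is not available at the outset. Neither is Gindikin's theorem \cite{G}, which concerns a fully prescribed Laplace transform.

The proof has three steps. A degeneration turns a ghost matrix into a random hyperbolic polynomial, which carries a Euclidean structure as in \cite{BGLS}. Two mixed moments then show that the relevant space has asymptotically the dimension $N+\beta N(N-1)/2$, so this number is an integer. Finally, the power sums of the roots define a Jordan product on the limiting space. The last step uses an idea from the theory of isoparametric maps \cite{Te}. Closely related characterisations of Jordan algebras are due to Tkachev \cite{T} and, for hyperbolic polynomials, to Wei \cite{W}.

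In section 2 we define ghost matrices and state the main theorem. Section 3 contains what we need about Jordan algebras. In section 4 we reduce the problem to Wishart ensembles. The moment computation and the explicit bound are given in section 5, and the proof is completed in section 6.

\section{Corners processes and ghost matrices}

Throughout, $\theta=\beta/2>0$, and the letter $\xi$ denotes independent Gamma variables with shape $\theta$ and mean $1$. Roots are listed with multiplicities.

The right side of (\ref{border}) is the characteristic polynomial of the real symmetric matrix obtained by bordering $\mathrm{diag}(\lambda_i)$ with the column $(\sqrt{\xi_i})$ and the corner entry $a_{k+1}$. Hence it has real roots, and they weakly interlace those of $\chi_k$. Its law depends continuously on $\chi_k$ and $a_{k+1}$.

Let $\mathcal C(a_1,\dots,a_n)$ be the law of the chain $(\chi_1,\dots,\chi_n)$ defined by (\ref{border}) and $\chi_0=1$. Independent centred Gaussian $a_i$ of variance $2/\beta$ give the Gaussian $\beta$-corners process.

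Given real numbers $D_A$, $A\subset[n]=\{1,\dots,n\}$, with $D_\emptyset=1$, and given $a\in\R^n$, we put
\begin{equation}\label{minors}
\chi^a_S(z)=\sum_{A\subset S}(-1)^{|A|}D_A\prod_{i\in S\setminus A}(z-a_i),\qquad S\subset[n].
\end{equation}
If the $D_A$ are the principal minors of a matrix $X$, then $\chi_S^a$ is the characteristic polynomial of the $S\times S$ submatrix of $X+\mathrm{diag}(a)$.

\medskip
{\bf Definition.} A {\it $\beta$-ghost of order $n$} is a random family $(D_A)$ such that, for every $a\in\R^n$ and every ordering $i_1,\dots,i_n$ of $[n]$, the polynomials $\chi^a_{\{i_1,\dots,i_k\}}$, $k=1,\dots,n$, have the joint law $\mathcal C(a_{i_1},\dots,a_{i_n})$.
\medskip

Some relation such as (\ref{minors}) is needed, since otherwise one could assign the same polynomial $\chi_{|S|}$ to all sets of a given size.

The requirement for all $a$ expresses the independence of the diagonal. Indeed, suppose that $D_{\{i\}}=0$, that $g$ is the Gaussian diagonal and is independent of $D$, and that the $\chi^g_S$ form the Gaussian $\beta$-corners process in every ordering. The $g_i$ are increments of the traces, so we can condition on $g=a$. This gives the law $\mathcal C$ for almost all $a$, and by continuity for all $a$. The converse is immediate.

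\medskip
{\bf Theorem 1.} {\it There exist $\beta$-ghosts of every order if and only if $\beta=1,2$ or $4$.}
\medskip

For these values one takes the principal minors of a Gaussian Hermitian matrix with zero diagonal and $\E|x_{ij}|^2=1$, using the Moore determinant when $\beta=4$. The new column is independent of the preceding corner and has a unitarily invariant law, which gives (\ref{border}). The other implication is proved in sections 4--6.

Before turning to it, let us see that a ghost need not come from a matrix. In the limiting case $\beta=\infty$ all $\xi_i=1$, and (\ref{border}) reads $\chi_{k+1}=(z-a_{k+1})\chi_k-\chi_k'$. This is solved in all orderings by the matching polynomials of complete graphs \cite{HL}. For finite $\beta$, order two is trivial and order three is described as follows.

\medskip
{\bf Proposition 1.} {\it A $\beta$-ghost of order $3$ exists if and only if $\beta\ge1$.}
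\medskip

{\bf Proof.} The first two steps of the chain force $D_{\{i\}}=0$ and $D_{\{i,j\}}=-q_{ij}$, where $q_{ij}$ has the law of $\xi$. Put $h=D_{\{1,2,3\}}/(2\sqrt{q_{12}})$ and
$$
H=\begin{pmatrix}a_1&\sqrt{q_{12}}\\ \sqrt{q_{12}}&a_2\end{pmatrix},\qquad
M=\begin{pmatrix}q_{13}&h\\ h&q_{23}\end{pmatrix}.
$$
Then $\chi^a_{\{1,2,3\}}/\chi^a_{\{1,2\}}=z-a_3-\Tr\big((z-H)^{-1}M\big)$. So the weights in (\ref{border}) are the diagonal entries of $M$ in the eigenbasis of $H$.

As $a_1-a_2$ varies, these eigenbases are dense among orthonormal bases, up to order and signs. The condition for the ordering $1,2,3$ therefore says that, given $q_{12}$, the diagonal entries of $M$ in any orthonormal basis are independent copies of $\xi$. In particular $M\ge0$. The coordinate basis gives $\E q_{13}q_{23}=1$, and its rotation by $\pi/4$ gives $\E h^2=1/\beta$. Hence $0\le\E\det M=1-1/\beta$.

Conversely, let $\beta\ge 1$. Take independent $q_{ij}$ and put $D_{\{1,2,3\}}=2\omega\sqrt{q_{12}q_{13}q_{23}}$. Here $\omega\in[-1,1]$ is independent of the $q_{ij}$ and has density proportional to $(1-\omega^2)^{(\beta-3)/2}$; for $\beta=1$ it is a random sign. Then $M$ is independent of $q_{12}$ and has the orthogonally invariant real Wishart law with $\beta$ degrees of freedom, so the condition holds. The construction is symmetric in the three indices. The proposition follows.

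\section{Euclidean Jordan algebras and power sums}

We use the following classical facts (see \cite{JNW} and \cite{FK}, Chapters III--V and VII).

1) A Euclidean Jordan algebra is an orthogonal sum of simple ideals, and each primitive idempotent lies in one of them. In rank $N$ every element has the form $\sum_{a=1}^N\mu_ac_a$, where the $c_a$ form a Jordan frame and the $\mu_a$ are its eigenvalues.

2) A simple algebra of rank $N\ge2$ has dimension $N+\gamma N(N-1)/2$, where $\gamma$ is its Peirce constant. The possible values are all positive integers for $N=2$, the values $1,2,4,8$ for $N=3$, and $1,2,4$ for $N\ge4$.

3) A simple algebra with $\gamma=2\theta$, unit $e$ and the trace inner product carries a random positive multiple $y$ of a primitive idempotent such that
$$\E\, e^{-\la s,y\ra}=\det(e+s/\theta)^{-\theta},\qquad s\ge0.$$
For any multiple $y$ of a primitive idempotent and any invertible $b$ one has $\det(b-y)=\det b\,(1-\la b^{-1},y\ra)$.

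\medskip
By a {\it spectral space} of rank $N$ we mean a Euclidean space $V$ with a vector $e$ and a map $\mu:V\to\R^N/S_N$ with the following properties. Each power sum $p_r(u)=\sum_a\mu_a(u)^r$ is a homogeneous polynomial of degree $r$ on $V$, and
$$p_2(u)=|u|^2,\qquad \mu(u+se)=\mu(u)+s.$$
Since $|p_r(u)|\le|u|^r$, polarisation bounds the symmetric $r$-linear form of $p_r$:
\begin{equation}\label{bound}
|p_r(u_1,\dots,u_r)|\le \frac{r^r}{r!}\,|u_1|\cdots|u_r|.
\end{equation}
The constant does not depend on $V$. In particular, the spectral structures on a fixed pair $(V,e)$ form a compact set. We write
$$u^{[r]}=\frac{\nabla p_{r+1}(u)}{r+1}.$$
Then $u^{[0]}=e$, $u^{[1]}=u$ and $\la u^{[r]},e\ra=p_r(u)$, where $p_0=N$. An element is {\it regular} if its $\mu_a$ are distinct.

\medskip
{\bf Lemma 1.} {\it Suppose that a spectral space contains a regular element and that
\begin{equation}\label{star}
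\la u^{[r]},u^{[s]}\ra=p_{r+s}(u),\qquad 0\le r,s<N,\quad u\in V.
\end{equation}
Then $u\circ u=u^{[2]}$ makes $V$ a Euclidean Jordan algebra of rank $N$ with unit $e$ and eigenvalues $\mu(u)$.}
\medskip

{\bf Proof.} The form $\la u\circ v,w\ra=p_3(u,v,w)$ is symmetric, so the multiplication operators $L_u$ are self-adjoint.

The discriminant is a non-zero polynomial, so the regular elements are dense. Near a regular $u$ the $\mu_a$ are analytic, and $u^{[r]}=\sum_a\mu_a^rc_a$, where $c_a=\nabla\mu_a$. By (\ref{star}) and the invertibility of the Vandermonde matrix, the $c_a$ are orthonormal. Hence (\ref{star}) holds for all $r,s\ge0$, on all of $V$.

For constants $b_a$ the gradient of $\sum b_a\mu_a$ has constant length. Its integral curves are therefore straight lines, and along them $\mu_a$ grows at rate $b_a$. Thus, with $c_a$ and $\mu_a$ evaluated at $u$,
$$p_r\Big(u+\tau\sum b_ac_a\Big)=\sum(\mu_a+\tau b_a)^r$$
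for small $\tau$, and so for all $\tau$. Since $u=\sum\mu_ac_a$, we obtain $p_r(x)=\sum x_a^r$ for every $x=\sum x_ac_a$.

The projection of $x^{[2]}$ on the span of the $c_a$ is then $\sum x_a^2c_a$. Its squared length is $p_4(x)=|x^{[2]}|^2$, so it equals $x^{[2]}$. This shows that the $c_a$ are orthogonal idempotents, with sum $u^{[0]}=e$.

It follows that $e\circ u=u$ and $u^2\circ u^2=u\circ(u\circ u^2)$ for regular $u$, and hence for all $u$. Differentiating the second identity gives
$$4L_{u^2}L_u=L_{u\circ u^2}+L_uL_{u^2}+2L_u^3.$$
Subtracting the adjoint we get $[L_u,L_{u^2}]=0$, which is the Jordan identity. The rank and the eigenvalues are read off from $u=\sum\mu_ac_a$ on the dense set of regular elements. Lemma 1 is proved.

\section{Wishart ghosts}

For Gaussian vectors $v_1,\dots,v_m$ of length $N$, the polynomial $\det(x-\sum t_jv_jv_j^*)$ records the spectra of all weighted partial sums. Adding one term $t_jv_jv_j^*$ changes the characteristic polynomial $w(x)=\prod(x-\mu_a)$ by the rule
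\begin{equation}\label{update}
w(x)\longmapsto w(x)\Big(1-t_j\sum_{a=1}^N\frac{\xi_a}{x-\mu_a}\Big).
\end{equation}
For general $\beta$ this is a form of the broken-arrow model of \cite{DEKV}. For $t\in\R^m$ and $B\subset[m]$, let $t_B$ be the vector $t$ with its coordinates outside $B$ replaced by zero.

\medskip
{\bf Definition.} A {\it $\beta$-Wishart ghost of rank $N$ and length $m$} is a random polynomial $w(x;t)$, homogeneous of degree $N$ in $(x,t)$ and monic of degree $N$ in $x$, such that

1) almost surely $w(x;t)$ has only real roots in $x$ for all $t\in\R^m$;

2) for every $t\in(0,\infty)^m$ and every ordering $j_1,\dots,j_m$ of $[m]$, the polynomials $w(x;t_{\{j_1,\dots,j_k\}})$ form the Markov chain (\ref{update}) started from $x^N$.

\medskip
{\bf Theorem 2.} {\it Let $N\ge2$. There exist $\beta$-Wishart ghosts of rank $N$ and of every length exactly in the following cases:
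$$N=2,\ \beta\in\{1,2,3,\dots\};\qquad N=3,\ \beta\in\{1,2,4,8\};\qquad N\ge4,\ \beta\in\{1,2,4\}.$$}

To construct them, take the simple algebra of rank $N$ with $\gamma=\beta$ and independent copies $y_j$ of the element $y$ from fact 3). Put $w=\det(xe-\sum t_jy_j)$. The Laplace transform shows that the numbers $\la y_j,c_a\ra$ are independent copies of $\xi$ for any fixed frame. The determinant formula in fact 3) then gives (\ref{update}). Necessity is proved in section 6.

The remaining implication of Theorem 1 follows from Theorem 2 with $N=4$ and the next statement.

\medskip
{\bf Proposition 2.} {\it If there is a $\beta$-ghost of order $N+m$, then there is a $\beta$-Wishart ghost of rank $N$ and length $m$.}
\medskip

{\bf Proof.} Split the indices into a set $I$ of size $N$ and a set $O$ of size $m$. Almost surely the following two properties hold:

(i) $\chi^0_{S\setminus\{i\}}$ interlaces $\chi^0_S$ for all $i\in S\subset I\cup O$;

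(ii) $\chi^a_{I\cup O}$ has only real roots for all $a$.

\noindent For (ii) one first takes rational $a$ and then uses continuity. Both properties are closed conditions on $D$.

We first make the block $I$ vanish. Condition on the event that all roots of $\chi^0_I$ lie in $[-\delta,\delta]$, which has positive probability. Whenever $a$ vanishes on $I$, the conditioned polynomials $\chi^a_{I\cup B}$ still evolve by (\ref{border}) as $B$ grows in any order.

Each step of (\ref{border}) with $a=0$ increases the spectral radius by at most $(\sum\xi_i)^{1/2}$. So the spectral radius $R$ of $\chi^0_{I\cup O}$ is tight as $\delta\to0$. By (i) we have $|D_A|=|\chi^0_A(0)|\le R^{|A|}$, and the conditioned laws of $D$ are also tight.

Take a weak limit point and call it $D$ again. It satisfies (i), (ii) and $\chi^0_I=z^N$. For $a$ vanishing on $I$, the $\chi^a_{I\cup B}$ form the chain (\ref{border}) started from $z^N$.

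By (i), $\chi^0_J=z^{|J|}$ for $J\subset I$, and adding one index lowers the multiplicity of the root $0$ by at most one. Therefore
\begin{equation}\label{vanish}
D_{J\cup A}=0\quad\text{if}\quad J\subset I,\ A\subset O,\ |J|>|A|.
\end{equation}

Next we send the rest of the diagonal to infinity. Let all $t_j\neq0$, $j\in O$. Put $a_j=-L/t_j$ on $O$ and $a_i=0$ on $I$. For $B\subset O$ define
$$w_B^L(x)=L^N\prod_{j\in B}\frac{t_j}{L}\cdot\chi^a_{I\cup B}(x/L).$$
Writing $t^A=\prod_{j\in A}t_j$, we have by (\ref{minors})
$$w_B^L(x)=\sum_{J\subset I,\,A\subset B}(-1)^{|J|+|A|}D_{J\cup A}\,L^{|J|-|A|}x^{N-|J|}t^A\prod_{j\in B\setminus A}\Big(1+\frac{xt_j}{L^2}\Big).$$
By (\ref{vanish}) this tends to $w(x;t_B)$ as $L\to\infty$, where
$$w(x;t)=\sum_{J\subset I,\ A\subset O,\ |J|=|A|}D_{J\cup A}\,x^{N-|J|}t^A.$$
The polynomial $w$ is homogeneous and monic. It has real roots by (ii) and Hurwitz's theorem, first when all $t_j\ne0$ and then for all $t$ by continuity.

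It remains to identify the chain. Let all $t_j>0$. In terms of the roots $\nu_i$ of $w_B^L$, the rule (\ref{border}) becomes
$$\frac{w^L_{B\cup\{j\}}(x)}{w^L_B(x)}=1+\frac{xt_j}{L^2}-t_j\sum_i\frac{\xi_i}{x-\nu_i}.$$
Realise these chains for all $L$ with the same variables $\xi_i$, attached to the roots in order of increasing modulus. Suppose inductively that $w_B^L$ tends to a monic polynomial of degree $N$ with non-negative roots; this is true for $B=\emptyset$. Then $N$ of the $\nu_i$ tend to these roots and the others tend to infinity. So the right side tends to the factor in (\ref{update}), and the new limit again has non-negative roots. Proposition 2 is proved.

\section{The Gram matrix and integrality}

Fix a $\beta$-Wishart ghost of rank $N\ge2$ and length $m$. After a uniformly random relabelling we may assume that its law is invariant under permutations of the $t_j$.

For $u=(s,t)\in\R\oplus\R^m$ let $\mu(u)$ be the roots of $w(x-s;t)$. The power sums $p_r(u)$ are homogeneous polynomials, and $p_2\ge0$. The estimate (\ref{bound}) holds for the seminorm $\sqrt{p_2}$. Hence all $p_r$ descend to the quotient $V$ by the kernel of $p_2$.

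Thus $V$ is a random spectral space. It is spanned by the images $e,y_1,\dots,y_m$ of the coordinate vectors. The first step of (\ref{update}) gives
$$\mu(y_j)=(\rho_j,0,\dots,0),\qquad \rho_j=\la y_j,e\ra=|y_j|>0.$$

{\bf Lemma 2.} {\it Let $t_1,\dots,t_k>0$ and $v=\sum_{i\le k}t_iy_i$. Let $\mathcal F$ be generated by the spectra of the $k$ initial partial sums of $v$. Conditionally on $\mathcal F$, the family $\la y_j,v^{[r]}\ra$, $j>k$, $r\ge0$, has the same law as
$$\sum_{a=1}^N\xi_{ja}\,\mu_a(v)^r,$$
where all $\xi_{ja}$ are independent.}
\medskip

{\bf Proof.} Continue the chain with $t_j=\varepsilon$ for all $j>k$, and let $v_j$ be the partial sums. As $\varepsilon\to0$,
$$\frac{p_{r+1}(v_j)-p_{r+1}(v_{j-1})}{(r+1)\varepsilon}\longrightarrow\la y_j,v^{[r]}\ra .$$
On the other hand, (\ref{update}) replaces the $\mu_a$ by the eigenvalues of $\mathrm{diag}(\mu_a)+\varepsilon\zeta\zeta^T$, where $\zeta_a=\sqrt{\xi_{ja}}$. In this realisation the same quotients tend to $\sum_a\xi_{ja}\mu_a(v)^r$. The joint laws agree for each $\varepsilon$, so they agree in the limit. The lemma follows.
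\medskip

Introduce the unit vectors $u_j\perp e$ and the number $d$ by
$$u_j=\sqrt{\frac N{N-1}}\Big(\frac{y_j}{\rho_j}-\frac eN\Big),\qquad d=(N-1)(N\theta+1).$$
Note that $d+1=N+\beta N(N-1)/2$.

The normalised weights $\xi_{ja}/\sum_b\xi_{jb}$ have the symmetric Dirichlet law, with means $1/N$ and covariances $(\delta_{ab}-1/N)/(N(N\theta+1))$. So Lemma 2 gives, for $j>k$,
\begin{equation}\label{cov}
d\;\E\big[\la u_j,v^{[r]}\ra\la u_j,v^{[s]}\ra\,\big|\,\mathcal F\big]=p_{r+s}(v)-\frac{p_r(v)p_s(v)}N .
\end{equation}

Consider the non-negative operator
$$K_m=\frac dm\sum_{j=1}^m u_j\otimes u_j,\qquad \Tr K_m=d,$$
and let $\Pi_m$ be its spectral projection for the interval $[1/2,\infty)$. The trace norm is denoted by $\|\cdot\|_1$.

\medskip
{\bf Lemma 3.} {\it One has}
$$\E\,\|K_m-\Pi_m\|_1^2\le\varepsilon_m:=\frac{4d^2(d-1)(m+d-2)}{m^2}.$$

{\bf Proof.} Put $G_{ij}=\la u_i,u_j\ra$. Formula (\ref{cov}) with $k=r=s=1$ gives $\E G_{12}^2=1/d$.

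Now take $k=2$ and $r=s=1$. For all $t_1,t_2>0$ the variables $\rho_1,\rho_2,G_{12}$ are $\mathcal F$-measurable. Conditioning on them we get
$$d\;\E\big[(t_1\rho_1G_{13}+t_2\rho_2G_{23})^2\,\big|\,\rho_1,\rho_2,G_{12}\big]=|t_1\rho_1u_1+t_2\rho_2u_2|^2.$$
The coefficient of $t_1t_2$ shows that the conditional mean of $G_{13}G_{23}$ is $G_{12}/d$. Hence $\E\, G_{12}G_{23}G_{31}=1/d^2$.

Summing over pairs and triples of indices we find
$$\E\Tr K_m^2=d+\frac{d(d-1)}m,\qquad \E\Tr K_m^3=d+\frac{3d(d-1)}m+\frac{d(d-1)(d-2)}{m^2}.$$
Therefore
$$\E\Tr K_m(K_m-1)^2=\frac{d(d-1)(m+d-2)}{m^2}.$$

For $x\ge0$ one has $|x-\mathbf 1_{x\ge1/2}|\le2x|x-1|$. Sum this over the eigenvalues of $K_m$ and apply the Cauchy--Schwarz inequality:
$$\|K_m-\Pi_m\|_1^2\le4d\,\Tr K_m(K_m-1)^2.$$
Lemma 3 is proved.
\medskip

Since $|d-\mathrm{rank}\,\Pi_m|\le\|K_m-\Pi_m\|_1$, we conclude that
\begin{equation}\label{dist}
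\mathrm{dist}(d,\mathbb Z)^2\le\varepsilon_m .
\end{equation}
This already proves Theorem 1 for non-integer $\beta$, in an explicit form.

\medskip
{\bf Theorem 3.} {\it If $\beta$ is not an integer, then the order $n$ of any $\beta$-ghost satisfies}
$$n\le 2+\frac{8\beta(\beta+1)^2}{\mathrm{dist}(\beta,\mathbb Z)^2}.$$

{\bf Proof.} Apply Proposition 2 with $N=2$ and $m=n-2$, so that $d=\beta+1$. If $m<\beta$ the bound is trivial. Otherwise $m+d-2\le2m$, so $\varepsilon_m\le8\beta(\beta+1)^2/m$, and the claim follows from (\ref{dist}).

\section{Proof of the classification}

We now prove necessity in Theorem 2. Suppose that Wishart ghosts of rank $N$ exist for all lengths $m$, and make each of them permutation invariant. No consistency between different $m$ is required. By (\ref{dist}), $d$ is an integer. We will obtain a Jordan algebra as a limit of suitably chosen samples.

Fix $k\ge N$ with $\varepsilon_k\le 1/4$. Fix also a finite grid $T\subset(0,\infty)^k$ on which no non-zero polynomial of degree at most $2N$ vanishes identically. For $m>k$ consider the following two events.

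(A) The operator $K_k$, built from $u_1,\dots,u_k$, has exactly $d$ eigenvalues in $[1/2,\infty)$.

(B) One has $\eta\le\la y_i,y_j\ra\le1/\eta$ for all $i,j\le k$. Moreover, the numbers $\mu_a(y_1+\dots+y_k)$ are at least $\eta$ and differ from each other by at least $\eta$.

By Lemma 3 and Markov's inequality, (A) has probability at least $3/4$. Each quantity in (B) has a law independent of $m$ and is almost surely positive. For the inner products this follows from Lemma 2. For the roots it follows from (\ref{update}), because each step creates one new positive root until there are $N$ of them, and keeps the positive roots simple. So we can fix $\eta>0$, independently of $m$, such that (B) also has probability at least $3/4$.

Next we record three facts which hold in probability as $m\to\infty$.

First, by Lemma 3, $\|K_m-\Pi_m\|_1\to0$. In particular $\Pi_m$ has rank $d$ with probability tending to one.

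Second, $|u_j-\Pi_mu_j|\to0$ for $j\le k$. Indeed, by permutation invariance,
$$d\;\E|u_j-\Pi_mu_j|^2=\E\Tr K_m(1-\Pi_m)\le\E\|K_m-\Pi_m\|_1 .$$

Third, for $t\in T$, $v=\sum_{j\le k}t_jy_j$ and $r,s<N$,
\begin{equation}\label{lln}
\la v^{[r]},K_mv^{[s]}\ra-p_{r+s}(v)+\frac{p_r(v)p_s(v)}N\longrightarrow0 .
\end{equation}
To see this, write the first term as $\frac dm\sum_j\la u_j,v^{[r]}\ra\la u_j,v^{[s]}\ra$. By (\ref{bound}) the summands are bounded by a constant times $|v|^{r+s}$, and the law of $|v|$ does not depend on $m$. The first $k$ summands are therefore negligible. By Lemma 2 the others are conditionally independent, with mean given by (\ref{cov}). Chebyshev's inequality gives (\ref{lln}).

The events (A) and (B) hold together with probability at least $1/2$. Hence for every large $m$ we can choose one sample satisfying (A) and (B) in such a way that the three convergences hold along the chosen sequence.

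Put $V_m'=\R e\oplus\mathrm{Im}\,\Pi_m$. This is a spectral space of dimension $d+1$, and the orthogonal projection onto it is $\Pi_m+e\otimes e/N$. Recall that $\la v^{[r]},e\ra=p_r(v)$. So (\ref{lln}) says that the projections of $v^{[r]}$ and $v^{[s]}$ on $V_m'$ have inner product $p_{r+s}(v)+o(1)$.

The vectors $y_1,\dots,y_k$ are bounded and lie within $o(1)$ of $V_m'$. By (\ref{bound}) we may therefore replace $v$ by its projection, at a cost $o(1)$. At a point of $V_m'$, the projected gradients are the gradients of the restricted polynomials.

Identify all the pairs $(V_m',e)$ isometrically, and pass to a subsequence along which the spectral structures and the projections of $y_1,\dots,y_k$ converge. We obtain a spectral space $V_\infty$ of dimension $d+1$ and vectors $y_1,\dots,y_k\in V_\infty$. They satisfy (B) and $\mu(y_j)=(\rho_j,0,\dots,0)$. By (A) they span $V_\infty$ together with $e$.

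Relation (\ref{star}) holds in $V_\infty$ at the points $\sum t_jy_j$ with $t\in T$. By the choice of $T$ it holds on the whole span of the $y_j$. It is preserved by the shifts $u\mapsto u+\tau e$, because
$$(u+\tau e)^{[r]}=\sum_{i=0}^r\binom ri\tau^{r-i}u^{[i]}$$
and $p_r$ transforms by the same rule. So it holds on $V_\infty$. By (B) the element $y_1+\dots+y_k$ is regular. Lemma 1 now shows that $V_\infty$ is a Euclidean Jordan algebra of rank $N$.

Each $y_j$ is a multiple of a primitive idempotent, so it lies in one simple ideal. Since $\la y_i,y_j\ra>0$, this ideal is the same for all $j$. It contains the element $y_1+\dots+y_k$, which is invertible by (B). Thus $V_\infty$ is simple.

Its dimension is $d+1=N+\beta N(N-1)/2$, so its Peirce constant is $\beta$. Fact 2) of section 3 gives the list in Theorem 2. This completes the proof of Theorems 1 and 2.

\section{Some open questions}

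Let $n(\beta)$ be the largest order of a $\beta$-ghost. We have shown that $n(\beta)=2$ for $\beta<1$, and that $3\le n(\beta)<\infty$ for all other $\beta\neq1,2,4$. For integer $\beta$ our proof uses compactness and gives no explicit bound. What is the true value of $n(\beta)$? The matching polynomials suggest that it may tend to infinity with $\beta$.

The independence of the diagonal is used in an essential way in Proposition 2. We do not know whether Theorem 1 remains true if one asks only for the relation (\ref{minors}) and for the Gaussian $\beta$-corners law in each ordering.

Finally, our results do not affect the ghost calculus as a formal method for predicting the law along one chain. They also leave open the positivity of $\beta$-addition, which asks for a joint law of only three spectra.

\end{document}
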